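\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\G{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\bO{\overline\Omega}
\newcommand\tu{\widetilde u}
\newcommand\tv{\widetilde v}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost all solutions avoid autocatalytic states]{Almost all bounded solutions of reaction-diffusion-ODE systems avoid autocatalytic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marciniak-Czochra, Karch and Suzuki proved that a regular stationary solution of a reaction-diffusion-ODE system is Lyapunov unstable if the non-diffusing component is autocatalytic at some point. We show that such patterns are almost never reached. Consider any smooth system in a domain of $\R^N$, with any number of diffusing and non-diffusing components. For almost every initial datum of class $C^m$, $1\le m<\infty$, a bounded solution can converge to autocatalytic values only on a set of Hausdorff dimension at most $N-1$. This bound is optimal, and it also holds for Baire generic data. For one ODE and $C^2$ nonlinearities, we prove that this set is Lebesgue null after almost every $C^\infty$ perturbation of any continuous datum. No spectral gap or monotonicity is assumed, and the data need not be close to a stationary solution.
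\end{abstract}
\maketitle

\section{Introduction}

When immobile cells communicate through diffusing signals, the resulting models couple ordinary differential equations to reaction-diffusion equations. We study the general system
\begin{align}
u_t&=f(u,v) &&\text{for } x\in\bO,\ t>0,\label{eq1}\\
v_t&=D\Delta v+g(u,v) &&\text{for } x\in\Omega,\ t>0,\label{eq2}
\end{align}
in a bounded domain $\Omega\subset\R^N$ with $C^2$ boundary, together with
\begin{equation}\label{eq3}
\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad (u,v)(\cdot,0)=(u_0,v_0).
\end{equation}
Here $u\in\R^n$, $v\in\R^d$, and $D$ is a diagonal matrix with positive diagonal entries. We call a state $p\in\R^{n+d}$ \emph{autocatalytic} if the matrix $f_u(p)$ has an eigenvalue with positive real part.

For $n=d=1$, autocatalysis is the source of the Turing instability. Marciniak-Czochra, Karch and Suzuki \cite[Thm.~2.1]{MKS} showed that it also destabilizes the resulting patterns: if $f,g\in C^3$, a regular stationary solution that takes an autocatalytic value is Lyapunov unstable. This was extended to several ODEs in \cite{CMKS}. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} treated all bounded stationary solutions and all $n$ and $d$, without a spectral gap. Stable patterns with jumps do exist \cite{HMT,CMKS2}.

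These instability theorems say that \emph{some} small perturbation of a \emph{given} pattern leaves a \emph{uniform} neighbourhood of it. They do not exclude that the pattern attracts an open set of data, or that a continuum of unstable patterns does so. Nor do they exclude that solutions approach the pattern outside shrinking sets on which spikes or jumps form.

Our aim is to rule out all of this. Theorem \ref{thm:dim} states that, for almost every datum, a bounded solution can converge to autocatalytic values only on a set of dimension at most $N-1$. This is the dimension of the interfaces between stable phases, so it cannot be lowered. Theorem \ref{thm:one} gives a version with Lebesgue null sets under weaker hypotheses than those of \cite{MKS}, and it contains \cite[Thm.~2.1]{MKS}.

Smallness of stable sets is usually derived from an invariant splitting; see Smania \cite{Sm} for the infinite-dimensional case. Here the spectrum of the linearization contains the eigenvalues of $f_u$ at all points of the pattern, and these may fill an interval around zero. Generic growth caused by essential spectrum is known for compact nonlinearities; see M\"uller, Schnaubelt and Tomilov \cite{MST} and the work of Sol\`a-Morales discussed there. The nonlinearity in \eqref{eq1} is not compact.

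We argue locally in space instead. Where a solution stays near an autocatalytic state, some component of $u_0$ must be unusually close to polynomials, and random functions do not have this property. The covering argument is inspired by Yomdin's work on volume growth \cite{Y}, where polynomial approximation of high degree makes all losses small. In the proof of Theorem \ref{thm:one} we count solutions by iterating an interior estimate on nested balls. A similar iteration is used for linear elliptic equations in \cite{BH}.

Section \ref{sec:res} contains the statements and Section \ref{sec:ex} two examples. Theorem \ref{thm:dim} is proved in Sections \ref{sec:det} and \ref{sec:rand}. Section \ref{sec:one} deals with a single ODE.

\section{Results and comments}\label{sec:res}

For continuous data, problem \eqref{eq1}--\eqref{eq3} has a unique maximal continuous mild solution, which depends continuously on the data in the uniform norm. By a \emph{bounded solution} we mean one that is defined and bounded on $\bO\times[0,\infty)$. For such a solution we put
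\begin{align*}
\A&=\{x\in\Omega:\ \textstyle\lim_{t\to\infty}(u,v)(x,t)\text{ exists and is autocatalytic}\},\\
E(p,\delta)&=\{x\in\Omega:\ |(u,v)(x,t)-p|\le\delta\text{ for all sufficiently large }t\}.
\end{align*}

``Almost every'' is understood in the sense of prevalence \cite{HSY}. A subset of a separable Fr\'echet space $X$ is \emph{prevalent} if it contains a Borel set $\G$ with the following property: there is a random element $\xi$ of $X$, with compactly supported law, such that for every $w\in X$ we have $w+\xi\in\G$ almost surely. Prevalent sets are dense, and their complements are called \emph{shy}.

\subsection{The optimal dimension bound}

\begin{theorem}\label{thm:dim}
Let $1\le m<\infty$. There is a prevalent set $\G_m\subset C^m(\bO;\R^n)$, independent of $f$, $g$ and $D$, with the following property. If $f,g\in C^\infty$ and $p$ is autocatalytic, then there is $\delta=\delta(f,p,m)>0$ such that:
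\begin{enumerate}
\item[(i)] Every bounded solution with $u_0\in\G_m$ and $v_0\in C^m(\bO;\R^d)$ satisfies
\begin{equation}\label{dim}
\dim_H E(p,\delta)\le N-1\qquad\text{and}\qquad \dim_H\A\le N-1 .
\end{equation}
\item[(ii)] The data $(u_0,v_0)$ whose solution, if bounded, satisfies \eqref{dim} form a residual set in $C^m(\bO;\R^{n+d})$ and in $C(\bO;\R^{n+d})$. If $n=1$, they also form a residual set in $C^\infty(\bO;\R^{1+d})$.
\end{enumerate}
\end{theorem}

The matrix $f_u(p)$ may have multiple, complex or neutral eigenvalues. Apart from boundedness, nothing is assumed about the solution outside the sets in \eqref{dim}.

\subsection{One ODE with nonlinearities of finite smoothness}

\begin{theorem}\label{thm:one}
There is a random function $\zeta\in C^\infty(\bO)$, with compactly supported law, such that the following holds whenever $n=1$, $f,g\in C^2$ and $\ve>0$.
\begin{enumerate}
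\item[(i)] Let $u_0,v_0$ be continuous. Almost surely, the solution with data $(u_0+\ve\zeta,v_0)$, if bounded, satisfies $|\A|=0$. This property of the data is prevalent in $C^m(\bO;\R^{1+d})$ for every $0\le m\le\infty$.
\item[(ii)] Let $(U,V)$ be a continuous stationary solution with $f_u(U,V)>0$ at some point of $\Omega$. There is $\delta_0>0$, independent of $\ve$, such that almost surely the solution with data $(U+\ve\zeta,V)$ leaves the uniform $\delta_0$-neighbourhood of $(U,V)$.
\end{enumerate}
\end{theorem}

Regular stationary solutions are continuous, so part (ii) implies \cite[Thm.~2.1]{MKS}.

\subsection{Which patterns can be reached}
A stationary solution is a bounded pair $(U,V)$ such that $f(U,V)=0$ almost everywhere and $V$ is a weak solution of the Neumann problem for $D\Delta V+g(U,V)=0$. The function $U$ may be discontinuous.

\begin{cor}\label{cor}
Let $(u,v)$ be a bounded solution with $|\A|=0$, as provided by Theorem \ref{thm:dim} or \ref{thm:one}. Suppose that, as $t\to\infty$, it converges to a stationary solution $(U,V)$ almost everywhere, or that $n=1$ and it converges in measure. Then $(U(x),V(x))$ is not autocatalytic for almost every $x$.
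\end{cor}

In particular, consider all stationary solutions that are autocatalytic on a set of positive measure. They include every continuous one that is autocatalytic at one point. The union of their basins of attraction is shy.

\begin{rem}
We do not claim that solutions are bounded or that they converge. We also leave open whether \eqref{dim} is prevalent in $C^\infty$, whether it is residual there when $n\ge2$, and whether it holds for nonlinearities of finite smoothness.
\end{rem}

\section{Model examples}\label{sec:ex}

\subsection{The dimension $N-1$ is attained}
Let $f=u-u^3$ and $g=u-v$. All solutions are bounded, and $u(x,t)\to\operatorname{sign}u_0(x)$ for every $x$. Hence $u$ converges in every $L^q$ with $q<\infty$, and $v$ converges uniformly. It follows that $\A=\{u_0=0\}$. This set has dimension at least $N-1$ whenever $u_0$ has a nondegenerate zero in $\Omega$, which is an open condition in $C^m$ for $m\ge1$.

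\subsection{A FitzHugh--Nagumo system with Turing instability}
Let $f=u-u^3-v$ and $g=3u-2v$. The rectangles $[-K,K]\times[-2K,2K]$ with $K\ge2$ are invariant, so all solutions are bounded. The origin is autocatalytic and is stable for the kinetic system. By Corollary \ref{cor}, for almost every $C^\infty$ datum a stationary limit in measure must satisfy $|U|\ge1/\sqrt3$ almost everywhere. Moreover,
\[
0=\int_\Omega g(U,V)\,dx=\int_\Omega (U+2U^3)\,dx,
\]
so $U$ takes both signs. Thus almost every smooth datum can converge only to a discontinuous pattern.

\section{Solutions trapped near an autocatalytic state}\label{sec:det}

\subsection{Two tools}
The first tool is the standard interior estimate for the heat equation. To obtain it, one works on time intervals of length $r^2$, subtracts a whole-space solution with cut-off data, and applies the derivative estimates for caloric functions.

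\begin{lemma}\label{lem:heat}
Let $0<r\le1$ and let $z$ be bounded and continuous on $B_r(y)\times[0,T]$. Assume that $z(\cdot,0)\in C^1$ and that $F=z_t-D\Delta z$ is bounded. Then $\nabla z$ is continuous, and on $B_{r/2}(y)\times[0,T]$
\[
\frac{|z(x,t)-z(x',t')|}{|x-x'|+|t-t'|^{1/2}}\le C(N,D)\big(r^{-1}\|z\|_\infty+\|\nabla z(\cdot,0)\|_\infty+r\|F\|_\infty\big).
\]
\end{lemma}

In particular, for a bounded solution and a compact $K\subset\Omega$, the gradient $\nabla v$ is bounded on $K\times[0,\infty)$ if $v_0\in C^1$. A cut-off in time shows that it is always bounded on $K\times[1,\infty)$.

Dyadic cubes are half-open, and $\ell(Q)$ is the side of $Q$. We use the content
\[
\HH^s(W)=\inf\Big\{\sum_i\ell(Q_i)^s:\ W\subset\bigcup_iQ_i,\ Q_i\text{ dyadic}\Big\},
\]
which has the same null sets as $s$-dimensional Hausdorff measure.

The second tool is Wongkew's theorem \cite{W}. Let $Z$ be the zero set of a nonzero real polynomial of degree at most $k$, and let $\rho\le r$. Then the points of a ball of radius $r$ that lie within distance $\rho$ of $Z$ have volume at most $C(N,k)\rho r^{N-1}$. Comparing volumes gives the following.

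\begin{lemma}\label{lem:count}
A dyadic cube $Q$ has at most $C(N,k,K)(\ell(Q)/h)^{N-1}$ dyadic subcubes of side $h$ within distance $Kh$ of $Z$.
\end{lemma}

\subsection{Trapped trajectories}
In the rest of this section $f,g\in C^\infty$, the state $p$ is autocatalytic, and $(u,v)$ is a bounded solution with data in $C^m$, $1\le m<\infty$. The set $E(p,\delta)$ is the increasing union of the compact sets
\[
S_l=\{x\in\Omega:\ \dist(x,\partial\Omega)\ge1/l,\ \ |(u,v)(x,t)-p|\le\delta\text{ for all }t\ge l\}.
\]
We fix $l$ and write $S=S_l$. Constants $C$ may depend on the solution and on $l$. For $x_0\in S$, let $M(t,t')$ be the evolution operator of $y'=A(t)y$, where $A(t)=f_u((u,v)(x_0,t))$.

\begin{lemma}\label{lem:trap}
There are $\lambda,\delta>0$, depending only on $f,p,m$, such that the following holds with $\eta=\lambda/(32m)$, uniformly in $x_0\in S$.
\begin{enumerate}
\item[(a)] If $x\in S$ and $|x-x_0|\le1/(2l)$, then $|u(x,t)-u(x_0,t)|\le Ce^{\eta t}|x-x_0|$.
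\item[(b)] There is a continuous function $G$ such that $G(0)=1$, $e^{-\lambda t}G(t)$ is nondecreasing, and for $0\le t'\le t$
\[
\|M(t,t')\|\le C\,G(t)/G(t'),\qquad \|M(t,0)\|\ge C^{-1}e^{-2\eta t}G(t).
\]
\end{enumerate}
If $n=1$, then $\delta$ does not depend on $m$.
\end{lemma}

\begin{proof}
Gronwall's inequality handles the interval $[0,l]$, so let $t\ge l$. The function $q=u(x,\cdot)-u(x_0,\cdot)$ is bounded. It solves $q'=A^\sharp(t)q+O(|x-x_0|)$, where $A^\sharp(t)$ is an average of values of $f_u$ in the closed ball $\overline B_\delta(p)$.

Let $n=1$. Take $\lambda=f_u(p)/2$, and take $\delta$ such that $f_u\ge\lambda$ on $\overline B_\delta(p)$. Integrating backwards from $t=\infty$ gives $|q|\le C|x-x_0|$. Part (b) holds with $G(t)=\exp\int_0^t\max(A,\lambda)$.

Let $n\ge2$, and let $\lambda$ be the largest real part of an eigenvalue of $f_u(p)$. Choose $\mu\in(0,\eta)$ and $\mu'\in(\lambda-\eta,\lambda)$ that are not real parts of eigenvalues. Every bounded solution of $y'=(f_u(p)-\mu)y+F$ on $[l,\infty)$ satisfies $\sup|y|\le C_\mu(|y(l)|+\sup|F|)$. Apply this to $y=e^{-\mu t}q$. For small $\delta$ the term $(A^\sharp-f_u(p))y$ can be absorbed, which gives (a).

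Now put $G(t)=e^{(\lambda+\eta)t}$. For small $\delta$, the upper bound in (b) follows from $\|e^{tf_u(p)}\|\le Ce^{(\lambda+\eta/2)t}$ and Gronwall's inequality. The matrix $f_u(p)-\mu'$ has an exponential dichotomy with nontrivial unstable space. Such a dichotomy persists under uniformly small perturbations, with the same rank and with uniform constants \cite[Lecture 4]{Co}. Hence $\|M(t,l)\|\ge C^{-1}e^{\mu'(t-l)}$, which gives the lower bound.
\end{proof}

With this $\delta$, the goal of the section is the following statement.

\begin{prop}\label{prop:cover}
Let $s=N-1+\beta$ with $0<\beta\le1$, and let $\kappa>0$. There is an integer $k$ such that, for every dyadic cube $Q_0$ of sufficiently small side $R$, the set $S\cap Q_0$ is covered by one set of $\HH^s$-content at most $R^s/4$ and at most $R^{-N\kappa}$ sets of the form
\begin{equation}\label{form}
\{x\in Q_0:\ |e\cdot u_0(x)-P(x)|\le R^{m+1/6}\}.
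\end{equation}
Here $e\in\R^n$ is a unit vector and $P$ is a polynomial of degree at most $k$.
\end{prop}

We first fix the parameters. Let $L=1+\sup\|f_u\|$, the supremum being taken over the ball of radius $\|(u,v)\|_\infty+1$ about the origin. Choose, in this order, an integer $J$, a number $\sigma$ and an integer $k>m$ with
\[
J\ge 8mL/\lambda,\qquad \sigma=\frac{\kappa\beta}{4(J+1)},\qquad \sigma k\ge J+1 .
\]
From now on constants may depend on $k$, but not on $R$ or on any cube, and $R$ is small.

We may assume that there is a point $x_0\in S\cap Q_0$. Put $\bar u(t)=u(x_0,t)$, take $G$ from Lemma \ref{lem:trap}, and define $T$ by $R^mG(T)=R^{1/2}$. Then
\begin{equation}\label{T}
T\le\frac m\lambda\log\frac1R,\qquad e^{\eta T}\le R^{-1/32},\qquad e^{LT/J}\le R^{-1/8}.
\end{equation}
By Lemma \ref{lem:trap}(a),
\begin{equation}\label{onS}
|u-\bar u|\le CR^{31/32}\quad\text{on }(S\cap Q_0)\times[0,T].
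\end{equation}

For a dyadic cube $Q$, let $Q^*$ be the concentric open ball of radius $2\sqrt N\ell(Q)$, and let $\frac12Q^*$ be the concentric ball of half that radius. If $Q'\subset Q$, then $Q'^*\subset Q^*$. If in addition $\ell(Q')\le\ell(Q)/4$, then $Q'^*\subset\frac12Q^*$. We call $Q\subset Q_0$ \emph{coherent up to time $t_1$} if
\[
|u-\bar u|\le R^{1/4}\quad\text{on }Q^*\times[0,t_1].
\]
Let $a$ and $b$ be the Taylor polynomials of degree $m$ of $u_0$ and $v_0$ at $x_0$. On $Q_0^*$ we have $|u_0-a|+|v_0-b|\le CR^m$, and $|v(x,t)-v(x_0,t)|\le CR$ for all $t$.

\subsection{Comparison with a smooth solution}

\begin{lemma}\label{lem:comp}
Let $Q\subset Q_0$ be coherent up to time $t_1\le T$. There is a function $\tu$, smooth in $x$, such that for $0\le t\le t_1$
\begin{align}
|u-\tu|&\le CR^{1/2}&&\text{on }Q^*,\label{c1}\\
|u-\tu-M(t,0)(u_0-a)|&\le CR^{3/4}\log(1/R)&&\text{on }Q^*,\label{c2}\\
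\ell(Q)^k|\nabla^k\tu|&\le Ce^{Lt}&&\text{on }\tfrac12Q^*.\label{c3}
\end{align}
\end{lemma}

It is essential that the rate $L$ in \eqref{c3} does not depend on $k$.

\begin{proof}
\emph{Step 1: construction.} Let $r\le CR$ be the radius of $Q^*$. Let $(\tu,\tv)$ solve \eqref{eq1}--\eqref{eq2} in $Q^*$, with initial data $(a,b)$ and Dirichlet data
\[
\tv=v-(1-t/r^2)_+(v_0-b)\quad\text{on }\partial Q^*.
\]
These data are continuous and compatible. The contraction principle gives a continuous solution, which can be continued while it is bounded. Put $w=u-\tu$ and $z=v-\tv$. We work on the largest time interval in $[0,t_1]$, starting at $0$, on which $|w|+|z|\le R^{1/4}$. Set
\[
H(t)=R^m+\sup_{t'\le t}\|w(t')\|_\infty/G(t').
\]

Write $z=z_1+z_2$, where $z_1$ solves the homogeneous heat equation with the initial and boundary values of $z$. These values are $O(R^m)$, and the boundary values vanish for $t\ge r^2$. Hence $|z_1|\le CR^me^{-ct/r^2}$. The maximum principle with a quadratic barrier gives
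\[
\|z_2(t)\|_\infty\le Cr^2\sup_{t'\le t}\big(\|w(t')\|_\infty+\|z(t')\|_\infty\big).
\]
Since $r$ is small and $G$ is increasing, we obtain
\begin{equation}\label{z}
\|z(t)\|_\infty\le CR^me^{-ct/r^2}+CR^2G(t)H(t).
\end{equation}

Both solutions lie within $CR^{1/4}$ of $(u,v)(x_0,t)$. Therefore $w_t=A(t)w+O(R^{1/4}|w|+|z|)$. Duhamel's formula, Lemma \ref{lem:trap}(b) and \eqref{z} give
\begin{equation}\label{duh}
|w(t)-M(t,0)(u_0-a)|\le CG(t)\big(R^{1/4}tH(t)+R^{m+2}\big).
\end{equation}
By \eqref{T}, $R^{1/4}T$ is small, so $H\le CR^m$. Hence $|w|+|z|\le CR^{1/2}$, and our interval is all of $[0,t_1]$. This proves \eqref{c1}, and \eqref{c2} follows from \eqref{duh}.

\emph{Step 2: derivatives.} Let $\rho(x)=\dist(x,\partial Q^*)$ and
\[
[\phi]_j(t)=\sup_{x\in Q^*,\ t'\le t}\rho(x)^j|\nabla^j\phi(x,t')|.
\]
Lemma \ref{lem:heat}, applied to $\nabla^{j-1}\tv$ on the balls $B_{\rho(x)/2}(x)$, gives
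\begin{equation}\label{vj}
[\tv]_j\le C\big(1+[\tv]_{j-1}+r^2[g(\tu,\tv)]_{j-1}\big).
\end{equation}
Alternating this estimate with differentiation of the ODE in $x$ shows, by induction on $j$, that $\tu$ and $\tv$ are smooth in $x$ and that all their seminorms are finite.

Put $y=\tu-\bar u$, $Y=1+[y]_k$ and $Z=1+[\tv]_k$. We have $[y]_0\le2R^{1/4}$ and $[\tv]_0\le C$. The Landau--Kolmogorov inequality on the same balls gives $[\phi]_j\le C[\phi]_0^{1-j/k}([\phi]_0+[\phi]_k)^{j/k}$. Thus
\begin{equation}\label{interp}
[y]_j\le CR^{(k-j)/(4k)}Y^{j/k},\qquad [\tv]_j\le CZ^{j/k}\qquad(1\le j\le k).
\end{equation}
A derivative of order $j$ of $f(\tu,\tv)$ or $g(\tu,\tv)$ is a sum, with bounded coefficients, of products of derivatives of $y$ and $\tv$ of total order $j$. Hence $[g(\tu,\tv)]_j\le C(Y+Z)$ for $j\le k$. Iterating \eqref{vj} gives $Z\le C+Cr^2(Y+Z)$, and so $Z\le C+CR^2Y$.

Now differentiate the ODE $k$ times and multiply by $\rho^k$. The term $f_u\nabla^ky$ contributes at most $(L-1)Y$. The terms that contain only derivatives of $\tv$ contribute at most $CZ$. Every other term contains a factor $\nabla^jy$ with $1\le j<k$, so by \eqref{interp} it contributes at most $CR^{1/(4k)}(Y+Z)$. For small $R$ we get
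\[
Y(t)\le C+\int_0^t\big(LY(t')+C\big)\,dt',
\]
and \eqref{c3} follows from Gronwall's inequality.
\end{proof}

\subsection{The covering argument}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Put $s'=s-\beta/2>N-1$. Let $Q$ be coherent up to time $t\le T$. Divide it into equal dyadic cubes $Q'$ with $R^\sigma/2<\ell(Q')/\ell(Q)\le R^\sigma$. Then
\begin{equation}\label{sub}
\sum\ell(Q')^{s'}\le2R^{-\sigma}\ell(Q)^{s'}.
\end{equation}
By Taylor's formula and \eqref{c3}, for each $Q'$ there is an $\R^n$-valued polynomial $P$ of degree less than $k$ such that
\begin{equation}\label{poly}
|\tu(\cdot,t)-\bar u(t)-P|\le CR^{\sigma k}e^{LT}\le CR\quad\text{on }Q'^*.
\end{equation}

\emph{Step 1: advancing in time.} Suppose that $t\le T-T/J$. By \eqref{onS}, \eqref{c1} and \eqref{poly}, the set $S\cap Q'$ lies in the open set $O=\{|P|<R^{2/5}\}$. It is therefore covered by the maximal dyadic cubes $Q''\subset Q'$ with $Q''^*\subset O$.

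If $Q''\ne Q'$, the ball attached to the parent of $Q''$ meets both $O$ and its complement. So it meets the zero set of the nonzero polynomial $|P|^2-R^{4/5}$. By Lemma \ref{lem:count}, at most $C2^{i(N-1)}$ of the cubes $Q''$ have side $2^{-i}\ell(Q')$. Hence
\begin{equation}\label{whit}
\sum\ell(Q'')^{s'}\le C\ell(Q')^{s'}.
\end{equation}

For $x\in Q''^*$, the function $q=u(x,\cdot)-\bar u$ satisfies $|q(t)|\le2R^{2/5}$ and $|q'|\le L|q|+CR$. By \eqref{T}, $|q|\le CR^{2/5-1/8}\le R^{1/4}$ on $[t,t+T/J]$. Thus each $Q''$ is coherent up to time $t+T/J$.

\emph{Step 2: iteration.} The cube $Q_0$ is coherent up to time $0$. Apply Step 1 $J$ times, and then perform the subdivision \eqref{sub} once more, at time $T$. We obtain a cover of $S\cap Q_0$ by disjoint dyadic cubes $Q'\subset Q_0$, on each of which \eqref{c2} and \eqref{poly} hold at $t=T$. By \eqref{sub} and \eqref{whit},
\[
\sum\ell(Q')^{s'}\le CR^{s'-(J+1)\sigma}=CR^{s'-\kappa\beta/4}.
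\]
The cubes with $\ell(Q')<R^{1+\kappa}$ therefore satisfy
\[
\sum\ell(Q')^s\le CR^{(1+\kappa)\beta/2}R^{s'-\kappa\beta/4}=CR^{s+\kappa\beta/4}\le R^s/4 .
\]
There are at most $R^{-N\kappa}$ other cubes.

\emph{Step 3: back to the initial datum.} Let $Q'$ be one of these other cubes, and let $M=M(T,0)$. By \eqref{onS}, \eqref{c2} and \eqref{poly},
\[
|M(u_0-a)+P|\le CR^{3/4}\log(1/R)\quad\text{on }S\cap Q'.
\]
Lemma \ref{lem:trap}(b) and \eqref{T} give $\|M\|\ge C^{-1}R^{9/16-m}$. Choose unit vectors $e,e'$ with $M^{\top}e'=\|M\|e$. On $S\cap Q'$ we obtain
\[
\Big|e\cdot u_0-\Big(e\cdot a-\frac{e'\cdot P}{\|M\|}\Big)\Big|\le CR^{m+3/16}\log(1/R)\le R^{m+1/6}.
\]
So $S\cap Q'$ lies in a set of the form \eqref{form}.
\end{proof}

\section{Random initial data}\label{sec:rand}

\subsection{The set $\G_m$}
For $0<\beta\le1$ put
\[
s=N-1+\beta,\qquad \alpha=\frac{\beta}{16(m+N+4)},\qquad \gamma=\frac{\alpha\beta}2 .
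\]
Let $\G_m$ consist of the functions $u_0\in C^m(\bO;\R^n)$ with the following property. For every rational $\beta\in(0,1]$ and every integer $k\ge m$, all dyadic cubes $Q$ with $\overline Q\subset\Omega$ and sufficiently small side $R$ satisfy
\begin{equation}\label{G}
\HH^s\{x\in Q:\ |e\cdot u_0(x)-P(x)|\le\tau\}\le R^{s+\gamma}
\end{equation}
for all unit vectors $e$, all polynomials $P$ of degree at most $k$, and all $\tau<R^{m+1/8}$.

For fixed $\beta$, $k$ and $Q$, this condition is closed under uniform convergence, because the range of $\tau$ is open. Hence $\G_m$ is a Borel set. Note that $\gamma$ does not depend on $k$.

\begin{prop}\label{prop:G}
The set $\G_m$ is prevalent.
\end{prop}

\begin{proof}
Take $\chi\in C_c^\infty((-1,2)^N)$ with $\chi=1$ on $[0,1]^N$. Let $\theta_{j,z}$ be independent and uniformly distributed in the unit ball of $\R^n$, and set
\[
\xi(x)=\sum_{j\ge1}j^{-2}2^{-jm}\sum_{z\in\Z^N}\theta_{j,z}\,\chi(2^jx-z).
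\]
The series converges in $C^m(\bO)$ uniformly in the coefficients, so its law has compact support. Let $u_0=w+\xi$, where $w\in C^m$ is fixed. Then $\|u_0\|_{C^m}$ has a deterministic bound.

Fix $\beta$ and $k$. Given $Q$ of side $R$, take dyadic numbers $h=2^{-j}\in(R^{1+\alpha}/2,R^{1+\alpha}]$ and $\varrho\in(R^{9/8}/2,R^{9/8}]$. We call the subcubes of $Q$ of side $h$ \emph{cells}.

\emph{Step 1: a finite family of tests.} Consider the pairs $(e,P)$ in which all coefficients of $P$ are at most $R^{-3k}$ in modulus. There is a deterministic family $\mathcal N$ of at most $R^{-K}$ pairs, with $K$ independent of $R$, that approximates each such function $e\cdot u_0-P$ within $R^{m+1}$ on $\Omega$.

Call a cell \emph{bad} for $(e,P)\in\mathcal N$ if
\begin{equation}\label{centre}
|e\cdot u_0-P|\le R^{m+1/8-2\alpha}
\end{equation}
holds at the centres of more than a fraction $R^{1/8-\beta/16}$ of its subcubes of side $\varrho$.

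Split the cells $h(z+[0,1)^N)$ into $2^N$ classes according to $z$ modulo $2$. Fix a class, and condition on all coefficients except the $\theta_{j,z}$ of that class. On the cell with index $z$ in the class, $u_0$ equals a fixed function plus $j^{-2}h^m\theta_{j,z}$. Since $e\cdot\theta_{j,z}$ has a bounded density, \eqref{centre} holds at a given point with probability at most
\[
Cj^2h^{-m}R^{m+1/8-2\alpha}\le R^{1/8-(m+3)\alpha}.
\]
By Markov's inequality, each cell of the class is bad with probability at most $R^{(N+1)\alpha}$. These events are conditionally independent, and there are at most $2^NR^{-N\alpha}$ cells. So the class contains at least $n_0$ bad cells with probability at most $(2^NR^\alpha)^{n_0}$.

Choose $n_0$ with $\alpha n_0>K+N$. Sum over the classes, the family $\mathcal N$, the $O(R^{-N})$ cubes $Q$ and the dyadic numbers $R$. By the Borel--Cantelli lemma, almost surely every sufficiently small $Q$ has at most $2^Nn_0$ bad cells for each member of $\mathcal N$.

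\emph{Step 2: arbitrary tests.} Take such a cube $Q$ and any pair $(e,P)$. Let
\[
W=\{x\in Q:\ |e\cdot u_0-P|\le R^{m+1/8}\}.
\]
The Taylor polynomial $a$ of degree $m$ of $u_0$ at the centre of $Q$ satisfies $|u_0-a|\le C_1R^m$ and $|\nabla(u_0-a)|\le C_1R^{m-1}$ on $Q$. Hence $W$ lies in $O=\{|e\cdot a-P|<(C_1+2)R^m\}$.

By Lemma \ref{lem:count}, at most $C(R/h)^{N-1}$ cells meet both $O$ and its complement. Their total content is at most $CR^{N-1}h^\beta\le CR^{s+\alpha\beta}$.

Suppose that some cells are contained in $O$. By equivalence of norms on polynomials, the coefficients of $P$ are at most $Ch^{-k}\le R^{-3k}$, so we can choose a member of $\mathcal N$ that approximates $(e,P)$. For the same reason, $|\nabla(e\cdot u_0-P)|\le CR^m/h$ on these cells. If a subcube of side $\varrho$ of such a cell meets $W$, then $|e\cdot u_0-P|\le CR^{m+1/8-\alpha}$ at its centre. So \eqref{centre} holds there for the chosen member of $\mathcal N$.

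The bad cells have total content at most $Ch^s\le CR^{s+\alpha\beta}$. In the remaining cells contained in $O$, the set $W$ has content at most
\[
(R/\varrho)^NR^{1/8-\beta/16}\varrho^s\le CR^{s+\beta/16}.
\]
Adding the three bounds gives \eqref{G} for small $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
Let $\delta$ be given by Lemma \ref{lem:trap}. Countably many of the open balls $B_{\delta(p)}(p)$ cover the set of all autocatalytic states, and the corresponding sets $E(p,\delta(p))$ cover $\A$. In both parts it is therefore enough to treat $E(p,\delta)$ for a fixed $p$.

(i) Fix $l$ and a rational $\beta\in(0,1]$. Apply Proposition \ref{prop:cover} with $\kappa=\gamma/(2N)$, and use \eqref{G} with the resulting $k$. For every dyadic cube $Q_0$ of small side $R$ we get
\[
\HH^s(S_l\cap Q_0)\le R^s/4+R^{-\gamma/2}R^{s+\gamma}\le R^s/2 .
\]
So $S_l\cap Q_0$ has a cover by dyadic cubes with $\sum\ell(Q_i)^s\le\frac34R^s$. These cubes are smaller than $Q_0$, so the same statement applies to each of them. Iterating gives $\HH^s(S_l)=0$. Since $l$ and $\beta$ are arbitrary, $\dim_HE(p,\delta)\le N-1$.

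(ii) For $l\in\mathbb N$ and rational $s>N-1$, let $\mathcal F_{l,s}$ be the set of continuous data whose solution is global, is bounded by $l$, and satisfies $\sum(\operatorname{diam}O_i)^s\ge1/l$ for every open cover $(O_i)$ of $S_l$. Every datum with a bounded solution and $\dim_HE(p,\delta)>N-1$ lies in one of these sets.

Let data in $\mathcal F_{l,s}$ converge uniformly. By continuous dependence, the limit solution is global and bounded by $l$. By compactness, every open neighbourhood of its set $S_l$ eventually contains the sets $S_l$ of the approximating solutions. Hence $\mathcal F_{l,s}$ is closed in the uniform norm.

By (i), $\mathcal F_{l,s}$ is disjoint from $\G_m\times C^m$, which is dense in $C^m$ and hence in $C$. So $\mathcal F_{l,s}$ is nowhere dense in both spaces. If $n=1$, then $\mathcal F_{l,s}$ does not depend on $m$. Its complement is then open and dense in every $C^m$, so it contains smooth data arbitrarily $C^m$-close to any given smooth datum. Thus $\mathcal F_{l,s}$ is also nowhere dense in $C^\infty$. \qed

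\section{Systems with one ODE}\label{sec:one}

Now $n=1$ and $f,g\in C^2$, so approximation by polynomials of high degree is no longer available. Instead we use the fact that a scalar trajectory, after leaving a repelling state, cannot expand much faster than one that stays there.

\subsection{A distortion estimate}
Let $p=(p_1,p_2)\in\R\times\R^d$ satisfy $f(p)=0$ and $f_u(p)=2\lambda>0$, and let $l>|p|+1$. We shall consider only solutions bounded by $l$. We may therefore multiply $f$ by a cut-off in $u$ that equals $1$ for $|u|\le l$ and $0$ for $|u|\ge l+1$.

\begin{lemma}\label{lem:ode}
There is $\delta\in(0,1)$ with the following property. Let $y'=f(y,h)$ and $\bar y'=f(\bar y,\bar h)$ on $[t_0,t_1]$. Assume that $h,\bar h$ are continuous, stay within $\delta$ of $p_2$, and satisfy $\int_{t_0}^{t_1}|h-\bar h|\le K$. Assume also that $\bar y$ stays within $\delta$ of $p_1$ and that $|y(t_0)-p_1|\le\delta$. Then $f_u(\bar y,\bar h)\ge\lambda$ and
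\begin{equation}\label{dist}
\int_{t'}^t\big(f_u(y,h)-f_u(\bar y,\bar h)\big)\le C\qquad(t_0\le t'\le t\le t_1).
\end{equation}
If $y$ also stays within $\delta$ of $p_1$, then $\int_{t_0}^{t_1}|y-\bar y|\le C$. The constant $C$ depends on $K$, but not on the interval.
\end{lemma}

\begin{proof}
Choose $\delta_1<1$ such that $f_u\ge\lambda$ when $|u-p_1|,|v-p_2|\le\delta_1$, and let $\delta<\delta_1$. Let $t_*$ be the first time at which $|y-p_1|=\delta_1$, or $t_*=t_1$ if there is none. On $[t_0,t_*]$, the difference $q=y-\bar y$ solves $q'=A^\sharp q+O(|h-\bar h|)$ with $A^\sharp\ge\lambda$. Hence
\[
|q(t)|\le2\delta_1e^{-\lambda(t_*-t)}+C\int_t^{t_*}e^{-\lambda(t'-t)}|h-\bar h|\,dt'.
\]
So $\int_{t_0}^{t_*}|q|\le C$. This proves the last assertion. It also shows that the integrand in \eqref{dist} is bounded in $L^1(t_0,t_*)$.

It remains to bound the total time after $t_*$ during which $f_u(y,h)>\lambda$. By symmetry, assume that $y(t_*)=p_1+\delta_1$. Put $F=f(\cdot,p_2)$ and
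\[
b=\sup\{r\le l+1:\ F\ge0\text{ on }[p_1,r]\}.
\]
Then $b>p_1+\delta_1$, $F(b)=0$, and $F'\le0$ at every zero of $F$ in $(p_1,b]$. If $b=l+1$, put $c=b$. Otherwise choose $c>b$ with $F(c)<0$ and $F'<\lambda/2$ on $[b,c]$. In both cases $F>0$ on the compact set
\[
Y=\{r\in[p_1+\delta_1,c]:\ F'(r)\ge\lambda/2\},
\]
which contains $p_1+\delta_1$. If $\delta$ is small and $|h-p_2|\le\delta$, we have
\[
f(\cdot,h)\ge c_0>0\text{ on }Y,\quad f_u(\cdot,h)\le\lambda\text{ on }[p_1+\delta_1,c]\setminus Y,\quad f(c,h)\le0 .
\]
Thus $y$ stays in $[p_1+\delta_1,c]$ after time $t_*$. It takes each value in $Y$ at most once, and it does so with speed at least $c_0$. The time it spends in $Y$ is therefore at most $|Y|/c_0$.
\end{proof}

\subsection{Counting solutions}
Take $\chi\in C_c^\infty((0,1)^N)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac14,\frac34]^N$. With independent uniform signs $\omega_{j,z}$, define
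\[
\zeta(x)=\sum_{j\ge1}e^{-\sqrt j}\sum_{z\in\Z^N}\omega_{j,z}\,\chi(j^{16}x-z).
\]
The series converges in $C^\infty(\bO)$ uniformly in the signs. We call $I=j^{-16}(z+[0,1]^N)$ a cube of level $j$, and write $I^\circ$ for the concentric cube of half the side.

Fix $p,l,\delta$ as above, an integer $T_0\ge1$, and a ball $B_0$ with $\overline B_0\subset\Omega$. Call a solution \emph{admissible} if it is global, is bounded by $l$, and satisfies
\[
|v-p_2|\le\delta\ \text{ on }B_0\times[T_0,\infty),\qquad |u(\cdot,T_0)-p_1|\le\delta\ \text{ on }B_0.
\]
For such a solution put $S=\{x\in B_0:|u(x,t)-p_1|\le\delta\text{ for all }t\ge T_0\}$. For any ball $B$ and any $c>0$, the data with an admissible solution and $|S\cap B|\ge c$ form a closed set, by continuous dependence and Fatou's lemma. Hence the events below are Borel.

\begin{prop}\label{prop:one}
Let $u_0,v_0$ be continuous and let $\ve>0$. Almost surely, the solution with data $(u_0+\ve\zeta,v_0)$, if admissible, has $|S|=0$.
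\end{prop}

\begin{proof}
Let $j$ be large and put $\ve_j=\ve e^{-\sqrt j}$. Let $B=B_{1/j}(y)$, where $B_{2/j}(y)\subset B_0$. Condition on all signs except those of the cubes of level $j$ contained in $B$. Among the finitely many solutions that can then arise, let $\mathcal F$ be the family of those that are admissible and have $S\cap B\ne\emptyset$. For two members of $\mathcal F$, let $w$ and $z$ be the differences of their $u$- and $v$-components. Then $|w(\cdot,0)|\le2\ve_j$ and $z(\cdot,0)=0$. Constants below do not depend on $j$, on $y$ or on the conditioning.

\emph{Step 1: splitting a family.} Let $G>0$ be a function on $[0,j]$ such that $\log G$ has Lipschitz constant at most $C$. Let $1/j\le r\le2/j$ and $\mu>0$. Suppose that all pairs in a subfamily of $\mathcal F$ satisfy
\begin{equation}\label{split}
|z|\le\mu G(t),\qquad |z_t-D\Delta z|\le Cj^2\mu G(t)\qquad\text{on }B_r(y)\times[0,j].
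\end{equation}
We claim that the subfamily splits into at most $\exp(j^{3N+10})$ classes, in each of which $|z|\le\mu G/j$ on $B_{r-j^{-2}}(y)\times[0,j]$.

Take a net in the smaller cylinder with mesh $j^{-4}$ in space and $j^{-8}$ in time, consisting of at most $Cj^{3N+9}$ points. At each net point, the values of $v/G$ form a set of diameter at most $\mu$. Divide this set into at most $(Cj)^d$ parts of diameter at most $\mu/(4j)$, and classify the solutions by the parts they visit. By Lemma \ref{lem:heat} on balls of radius $j^{-2}$, the value of $z$ at any point differs from its value at a neighbouring net point by at most $Cj^{-2}\mu G$. This proves the claim.

\emph{Step 2: iteration.} First apply Step 1 with $G=1$, $\mu=2l$ and $r=2/j$. In each resulting class choose one solution and a point of its set $S\cap B$. Let $(\bar u,\bar v)(t)$ be its trajectory at that point. Put
\[
G(t)=1\ \ (t\le T_0),\qquad G(t)=\exp\int_{T_0}^tf_u(\bar u,\bar v)\ \ (t\ge T_0).
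\]
The gradient $\nabla v$ is uniformly bounded on $B_0\times[1,\infty)$. Hence all members of the class satisfy $|v-\bar v|\le C/j$ on $B_{2/j-j^{-2}}(y)\times[T_0,j]$. Lemma \ref{lem:ode} therefore applies on $[T_0,j]$, with $K$ independent of $j$.

Take two members of the class and a point $x$ of this ball. Interpolate linearly between their values $u(x,T_0)$ and between their inputs $v(x,\cdot)$, solve the ODE, and differentiate with respect to the interpolation parameter. Estimate \eqref{dist} holds for each interpolated trajectory. Together with Gronwall's inequality on $[0,T_0]$, it gives
\[
|w(x,t)|\le CG(t)\Big(\ve_j+\int_0^t\frac{|z(x,t')|}{G(t')}\,dt'\Big)\qquad(t\le j).
\]
Since $|z_t-D\Delta z|\le C(|w|+|z|)$, the first bound in \eqref{split} now implies the second whenever $\mu\ge\ve_jj^{-2}$. Starting from $\mu=2l/j$, we can repeat Step 1 until $\mu<\ve_jj^{-2}$. This takes fewer than $j$ steps in all. Thus $\mathcal F$ splits into at most $\exp(j^{3N+11})$ final classes, in each of which
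\begin{equation}\label{final}
|z|\le\ve_jj^{-2}G\quad\text{on }B\times[0,j].
\end{equation}

\emph{Step 3: a trapped point determines its sign.} Let $x\in B$ belong to the sets $S$ of two members of one final class. At $x$ we have $w'=A^\sharp w+O(|z|)$, where $A^\sharp$ is the average of $f_u$ between the two trajectories. The last assertion of Lemma \ref{lem:ode} gives $\int_{T_0}^j|A^\sharp-f_u(\bar u,\bar v)|\le C$. So $\exp\int_0^tA^\sharp$ is comparable to $G(t)$ on $[0,j]$. Integrating backwards from $t=j$ and using \eqref{final}, we get
\[
|w(x,0)|\le C\big(e^{-\lambda j}+\ve_j/j\big)<2\ve_j .
\]
If $x\in I^\circ$ for a cube $I\subset B$ of level $j$, the two solutions must therefore have the same sign on $I$.

\emph{Step 4: probability.} There are $\nu\ge cj^{15N}$ cubes $I\subset B$ of level $j$, and they fill at least half of $B$. Fix a final class. Let $S_\pm(I)$ be the union of the sets $S\cap I^\circ$ over its members that have sign $\pm$ on $I$. By Step 3, $S_+(I)$ and $S_-(I)$ are disjoint.

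Let $\omega_I$ be the random sign on $I$. The variables $X_I=|S_{\omega_I}(I)|/|I^\circ|$ are independent, take values in $[0,1]$, and have mean at most $1/2$. By Hoeffding's inequality, $\sum X_I\ge3\nu/4$ has probability at most $e^{-\nu/8}$. If the random solution belongs to the class and $\sum X_I<3\nu/4$, then $|B\setminus S|\ge2^{-N-3}|B|$. Summing over the classes, we find that the event
\[
\text{the solution is admissible and }\ |B\setminus S|<2^{-N-3}|B|
\]
has probability at most $\exp(j^{3N+11}-cj^{15N}/8)$.

Since $15N>3N+11$, these probabilities are summable over $j$ and over the allowed centres $y\in j^{-2}\Z^N$. Almost surely only finitely many of the events occur. For an admissible solution, $S$ then has no point of Lebesgue density one, so $|S|=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:one} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
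(i) For each integer $l$, cover the set $\{f=0,\ f_u>0,\ |p|<l-1\}$ by countably many open balls $B_{\delta/2}(p)$ with centres in this set, where $\delta=\delta(p,l)$ comes from Lemma \ref{lem:ode}.

Suppose that a solution is bounded by $l-2$ and that $x\in\A$. Its limit at $x$ is a zero of $f$, so it lies in one of these balls. The function $u(\cdot,T_0)$ is continuous, and $\nabla v$ is bounded near $x$ for $t\ge1$. Hence there are an integer $T_0$ and a ball $B_0\ni x$, with rational centre and radius, for which the solution is admissible and $x\in S$. There are only countably many choices of $(p,l,T_0,B_0)$, so Proposition \ref{prop:one} gives $|\A|=0$ almost surely. The data for which some $S$ has positive measure form a Borel set, which yields prevalence.

(ii) Let $p=(U,V)(x_0)$ satisfy $f_u(p)>0$, and let $l>\|(U,V)\|_\infty+1$. Put $\delta_0=\delta(p,l)/2$, and choose a ball $B_0\ni x_0$ on which $|(U,V)-p|\le\delta_0$. A solution that never leaves the $\delta_0$-neighbourhood of $(U,V)$ is admissible with $T_0=1$ and $S=B_0$. By Proposition \ref{prop:one}, this has probability zero.
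\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the convergence holds almost everywhere, then almost every $x$ with an autocatalytic value $(U(x),V(x))$ lies in the null set $\A$.

Let $n=1$ and assume convergence in measure. By the gradient bound, $v(\cdot,t)\to V$ locally uniformly. Along some sequence $t_i\to\infty$ we have $u(x,t_i)\to U(x)$ for almost every $x$. Take such an $x$ at which $f(U,V)=0$ and $f_u(U,V)>0$. For every small $r>0$ and all sufficiently large $t$,
\[
f(U(x)-r,v(x,t))<0<f(U(x)+r,v(x,t)).
\]
At these times, a trajectory outside $[U(x)-r,U(x)+r]$ cannot enter this interval. Since $u(x,t_i)\to U(x)$, it follows that $u(x,t)\to U(x)$. Thus $x\in\A$.
\end{proof}

\end{document}
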